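\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grd}{Gr_d}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Distributed almost finiteness]{Distributed almost finiteness.\\ A characterization, optimal tiles and two counterexamples}
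\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek proved that $D$-doubling graphs of bounded degree are distributed strongly almost finite, and conjectured that every almost finite graph class is distributed almost finite. We determine all distributed strongly almost finite classes: they are the F\o lner classes that satisfy Property A by a local rule. For such classes, computing a strong F\o lner partition by a constant-time distributed algorithm costs only a constant factor in the isoperimetric constant and in the diameter. For $D$-doubling graphs we obtain $\eps$-F\o lner tiles of diameter $O(\eps^{-1}\log D)$, which is optimal in both parameters. Finally, we disprove the conjecture by a class of finite trees of maximum degree three. It remains false even if almost finiteness is required of all graphs that locally look like members of the class.
\end{abstract}
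\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and basic definitions}
A graph is almost finite if it can be cut into pieces of bounded diameter, each having small relative boundary. Downarowicz, Huczek and Zhang \cite{DHZ} found such tilings for the Cayley graphs of amenable groups. Elek \cite{E} asked when they can be computed by a distributed algorithm in constant time. Such an algorithm produces clopen tilings for Cantor actions, so the question belongs both to distributed computing and to dynamics. We study when these algorithms exist and how large their tiles have to be.

\subsection{Almost finiteness}
Fix $d\geq 2$, and let $\grd$ be the set of countable graphs with all degrees at most $d$. For $G\in\grd$ we write $V=V(G)$, and $B_r(S)$ denotes the $r$-neighbourhood of a vertex or a set $S$. If $T\subset V$ is finite and nonempty, then $\partial T$ is the set of vertices of $T$ with a neighbour outside $T$, and $i(T)=|\partial T|/|T|$. Diameters are measured in $G$, as in the partitioning oracles of \cite{E}, so tiles need not be connected.

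An {\bf $(\eps,K)$-set} is a set $T$ of diameter at most $K$ with $i(T)\leq\eps$. An {\bf $(\eps,K)$-partition} is a partition of $V$ into such sets. For a family $\cP$ of disjoint sets, $[\cP]$ is its union and $\partial\cP=\bigcup_{P\in\cP}\partial P$. A {\bf strong $(\eps,K)$-partition} is a random $(\eps,K)$-partition $\cP$ such that
$$\PP(x\in\partial\cP)\leq\eps\quad\mbox{for every } x\in V.$$

\begin{definition}[\cite{E}, \cite{ET1}]
A class $\cG\subset\grd$ is
\begin{itemize}
\item {\bf F\o lner}, if for every $\eps>0$ there is $r$ such that each $r$-ball of each $G\in\cG$ contains a set $T$ with $i(T)\leq\eps$;
\item {\bf almost finite}, if for every $\eps>0$ there is $K$ such that each $G\in\cG$ has an $(\eps,K)$-partition;
\item {\bf strongly almost finite}, if for every $\eps>0$ there are $K$ and $m$ such that each $G\in\cG$ has a strong $(\eps,K)$-partition drawn uniformly from a list of length $m$.
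\end{itemize}
\end{definition}

\subsection{Constant-time distributed algorithms}
A labeling $\phi:V\to\Omega$ is {\bf $s$-separating} if distinct vertices at distance at most $s$ have distinct labels. Here $\Omega$ is a finite ordered set, at least as large as any $s$-ball in $\grd$. A {\bf constant-time distributed algorithm} on $\cG$ is given by $s$, $\Omega$ and a radius $n$, together with a rule that determines the output at a vertex from the isomorphism type of its labeled $n$-ball. The output must be correct for every $G\in\cG$ and every $s$-separating labeling.

We call an object {\bf local} if such an algorithm computes it. For a partition this means that every vertex finds its own tile. (If the diameters are at most $K$ and $s\geq5K$, colouring each tile by its least label gives the output format of \cite[Definition 7.1]{E}.) A {\bf random local} object is drawn uniformly from a finite list of local ones.

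\begin{definition}[\cite{E}]
A class is {\bf distributed almost finite} if for every $\eps>0$ it has a local $(\eps,K)$-partition for some $K$. It is {\bf distributed strongly almost finite} if for every $\eps>0$ it has a random local strong $(\eps,K)$-partition for some $K$.
\end{definition}

The main technical theorem of \cite{E} (Theorem 10 there) says that $D$-doubling graphs are distributed strongly almost finite. Its proof uses a long sequence of widely separated scales.

Several related results are now known. Downarowicz and Zhang \cite{DZ} obtained clopen tilings for groups of subexponential growth, and Greb\'ik, Marks, Rozho\v n and Shinko \cite{GMRS} obtained Borel tilings for graphs of subexponential growth. Elek and Tim\'ar \cite{ET1} showed that a graph has strong partitions for all $\eps$ exactly when it is F\o lner and has Property A. Glasner and Liu \cite{GL} proved that all free Cantor actions of amenable groups are almost finite. Building on their method, Elek and Tim\'ar \cite{ET3} proved strong almost finiteness for minimal principal amenable Cantor groupoids with an invariant measure, and Borel almost finiteness for uniformly Borel amenable F\o lner graphs. Liu, Ma and Wu \cite{LMW} proved closely related comparison theorems. The statements of these theorems contain no bound on the tiles.

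\subsection{Local Property A and the size of the tiles}
The following condition is a label-free graph version of topological amenability.

\begin{definition}
A class $\cG$ has {\bf local Property A} if for every $\eps>0$ there are $r$ and probability measures $p_x$ on $B_r(x)$, for all $G\in\cG$ and $x\in V(G)$, such that
\begin{enumerate}
\item $\|p_x-p_y\|_1\leq\eps$ whenever $x$ and $y$ are adjacent;
\item every rooted isomorphism $B_r(x)\to B_r(x')$ between balls of members of $\cG$ carries $p_x$ to $p_{x'}$.
\end{enumerate}
\end{definition}
\noindent
Without (2) this is the usual Property A. For given $\eps$ and $r$, the condition is a finite linear program determined by the $(r+1)$-balls that occur in $\cG$. We prove three positive results.
\begin{itemize}
\item A class is distributed strongly almost finite if and only if it is F\o lner and has local Property A (Theorem \ref{char}). This covers all classes of uniformly subexponential growth.
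\item Under local Property A, the existence of strong $(\eps,K)$-partitions implies the existence of a random local strong $(340d\eps,33K)$-partition (Theorem \ref{quant}). A single $(\eps,K)$-set in an amenable group gives a clopen $(340d\eps,33K)$-partition of every free Cantor action (Corollary \ref{groups}).
\item For $D$-doubling graphs one can take $K=O(\eps^{-1}\log D)$ with an absolute constant, and this is optimal (Theorem \ref{doubling}).
\end{itemize}
The sufficiency in Theorem \ref{char} is a distributed counterpart, without minimality, of the results of \cite{ET3}. We do not claim that it is beyond the methods of that paper. Our proof replaces the repeated three-to-two cancellation of \cite{GL} and \cite{ET3} by one rounding step, which keeps all tiles on a single scale.

\subsection{Elek's conjecture}
Conjecture 1.1 of \cite{E} states that a class is almost finite if and only if it is distributed almost finite. Graphs of degree at most two are $4$-doubling, so this holds for $d=2$. By Theorem \ref{char} it also holds for classes with local Property A. We show that it is false for every $d\geq3$, even for strongly almost finite classes of finite trees (Theorem \ref{counter}). In particular, the word ``local'' cannot be dropped from Theorem \ref{char}.

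That example suggests a repair of the conjecture: ask for tilings of all graphs whose large balls occur in the class. Theorem \ref{robust} disproves the repaired conjecture as well. We do not know a characterization of distributed almost finiteness without the word ``strongly''.

\section{Local constructions}
This section collects the subroutines we use and restates local Property A in algorithmic terms. ``Bounded'' always means bounded independently of $G\in\cG$ and of the labeling.

\subsection{Basic subroutines}
The following facts are standard; compare \cite[Section 7]{E}.
\begin{description}
\item[Composition] Local constructions can be composed. The label set can be enlarged, with $s$ unchanged, at the cost of a larger radius: surplus labels are removed one at a time by greedy relabeling.
\item[Choice] Suppose that a set of bounded diameter has to choose an object, subject to conditions that depend on a bounded neighbourhood. For large $s$ the labels order this neighbourhood. We fix a choice for each of the finitely many ordered isomorphism types.
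\item[Sweep] If $s\geq2K+R$, then two different sets of diameter at most $K$ with the same set of labels are more than $R$ apart. So in boundedly many steps we can visit all such sets once, performing a bounded-range operation at each, and simultaneous operations do not interact. In particular, maximal families of disjoint or separated sets can be built greedily.
\item[Transfer] A partial $s$-separating labeling extends greedily to the whole graph. Hence, if correctness can be checked in a bounded radius, an algorithm for $\cG$ also works on every graph whose balls of a large enough radius all occur in $\cG$.
\end{description}

\subsection{Random local partitions}
A partition {\bf cuts} a set if the set is not contained in one tile.

\begin{proposition}\label{propA}
For $\cG\subset\grd$ the following are equivalent.
\begin{enumerate}
\item $\cG$ has local Property A.
\item For all $k\geq1$ and $\eta>0$ there is a random local partition into sets of bounded diameter that cuts each $k$-ball with probability at most $\eta$.
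\item The same holds for $k=1$ and all $\eta>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$. We use the sampling argument of \cite[Section 2]{ET2}. Take $p$ and $r$ for a small $\eps$, and put
$$A_x=\{(z,j)\in V\times\mathbb Z: 1\leq j\leq Np_x(z)\}.$$
If $N$ is large, then $A_x\neq\emptyset$, and $|A_x\triangle A_y|\leq2\eps|A_x\cup A_y|$ for adjacent $x,y$. Let $\phi$ be $(2r+1)$-separating, and choose a uniformly random linear order on $\Omega\times\{1,\dots,N\}$. Let $z(x)$ be the first coordinate of that $(z,j)\in A_x$ for which $(\phi(z),j)$ is least. The fibres of $x\mapsto z(x)$ have diameter at most $2r$, and they cut a given edge with probability at most $2\eps$. Now sum over the edges of a $k$-ball.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. For a labeling $\phi$, let $q^\phi_x$ be the expectation of the uniform measure on the tile of $x$. It is determined by the labeled $n$-ball around $x$ for some $n$, and $\|q^\phi_x-q^\phi_y\|_1\leq2\eta$ for adjacent $x,y$.

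It remains to average out $\phi$. Give the vertices independent uniform priorities in $[0,1]$. Let $\phi(x)$ be the least label not used by a vertex of smaller priority in $B_s(x)$. Consider chains of $m$ steps, each of length at most $s$, along which the priority decreases. Let $E_x$ be the event that no such chain starts in $B_n(x)$. Then
$$1-\PP(E_x)\leq (d+1)^{n+sm}/m!\,.$$
So $\phi$ is almost surely well defined, and we can fix $m$ with $\PP(E_x)\geq1-\eta$. The measure $p_x=\EE(q_x^\phi\mid E_x)$ is determined, invariantly under isomorphisms, by the unlabeled ball of radius $n+s(m+1)$. It is within $2\eta$ of $\EE q^\phi_x$. Hence $\|p_x-p_y\|_1\leq6\eta$ for adjacent $x,y$.
\end{proof}

\subsection{Examples}
A class has {\bf uniformly subexponential growth} if the largest size of an $r$-ball in the class is $e^{o(r)}$.

\begin{proposition}\label{examples}
Classes of uniformly subexponential growth are F\o lner and have local Property A. The same holds for every connected amenable vertex-transitive graph in $\grd$.
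\end{proposition}
\begin{proof}
In the first case, choose $r$ so that all $r$-balls have at most $(1+\eps)^r-1$ vertices. Then $|B_t(x)|\leq(1+\eps)|B_{t-1}(x)|$ for some $1\leq t\leq r$, so $i(B_t(x))\leq\eps$. Let
$$f_x(z)=\max\{(1+\eps)^{r-d_G(x,z)}-1,\,0\}.$$
For adjacent $x,y$, the function $|f_x-f_y|$ vanishes outside $B_r(x)$ and is at most $\eps(f_x+1)$. Since $|B_r(x)|\leq f_x(x)$, we get $\|f_x-f_y\|_1\leq2\eps\|f_x\|_1$. So $p_x=f_x/\|f_x\|_1$ works with error $4\eps$.

In the second case the F\o lner property is clear. Let $P$ be the lazy simple random walk, and put $\xi_x=P^n\delta_x/\|P^n\delta_x\|_2$ and $p_x=\xi_x^2$. The spectral measure of $\delta_x$ lives on $[0,1]$, and by amenability its support contains $1$ (see \cite[Section 10]{W}). Therefore
$$\sum_yP(x,y)\langle\xi_x,\xi_y\rangle=\frac{P^{2n+1}(x,x)}{P^{2n}(x,x)}\longrightarrow1 .$$
Hence $\|p_x-p_y\|_1\leq2\|\xi_x-\xi_y\|_2\to0$ uniformly over the edges.
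\end{proof}

\section{Absorbing the boundary}
Suppose that the boundary of a partition is small compared with the volume of the nearby F\o lner tiles. In this section we merge the tiles, locally, so that all of them become F\o lner.

\subsection{Domination}
For $A,C\subset V$ we write $A\preceq_R cC$ if
$$|S|\leq c\,|C\cap B_R(S)|\quad\mbox{for every finite } S\subset A.$$
The following three rules are immediate and will be used without comment.
\begin{itemize}
\item If $A\preceq_RcC$ and $C\preceq_{R'}c'C'$, then $A\preceq_{R+R'}cc'C'$.
\item If $A\preceq_RcC$ and $A'\preceq_Rc'C$, then $A\cup A'\preceq_R(c+c')C$.
\item Let $A\subset\bigcup_jA_j$, and let $C_j\subset C$ be disjoint finite sets with $|A_j|\leq c|C_j|$. If every point of $C_j$ is within distance $R$ of every point of $A_j$, then $A\preceq_RcC$.
\end{itemize}

\subsection{The Absorption Algorithm}
The next proof rounds a fractional assignment after reducing its support to a forest, as in Lenstra, Shmoys and Tardos \cite{LST}. A local algorithm can only remove the short cycles, and local Property A makes up for the long ones. The discovery that amenability makes such matching problems locally solvable is due to Glasner and Liu \cite{GL}.

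\begin{proposition}\label{absorb}
Let $\cG$ have local Property A. Let $\cE$ be a local partition into sets of diameter at most $K$, and let $\cQ\subset\cE$ be a local subfamily. Suppose that always
$$i(Q)\leq\delta\ \mbox{ for } Q\in\cQ,\qquad\mbox{and}\qquad\partial\cE\preceq_R\delta[\cQ].$$
Then there is a local $(5\delta,5K+4R)$-partition whose tiles are unions of members of $\cE$.
\end{proposition}
\begin{proof}
Let $H$ be the bipartite graph on $\cE$ in which $P\in\cE\setminus\cQ$ and $Q\in\cQ$ are adjacent if $d_G(P,Q)\leq R$. Let $\Delta\geq1$ be a bound on its degrees. Choose a base vertex in each member of $\cE$. By Proposition \ref{propA}, take a random local partition $\cR$ of bounded diameter that cuts each $(2K+R)$-ball with probability at most $1/(6\Delta)$.

A {\bf block} consists of the members of $\cE$ whose base vertices lie in one tile of $\cR$. Let $L$ be a bound on the size of the blocks. Call $Q\in\cQ$ {\bf safe} if its block contains all its $H$-neighbours. Each $Q$ is safe with probability at least $1-1/(6\Delta)\geq5/6$.

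\medskip\noindent{\bf Step 1.} We construct a local function $\pi\geq0$ on the edges of $H$ such that
\begin{equation}\label{plan}
\sum_Q\pi(P,Q)=|\partial P|,\qquad \sum_P\pi(P,Q)\leq\tfrac43\,\delta|Q|.
\end{equation}
By the domination hypothesis, every finite $\cS\subset\cE\setminus\cQ$ satisfies
$$\sum_{P\in\cS}|\partial P|\leq\delta\sum_{Q\in N_H(\cS)}|Q|.$$
So, by the max-flow min-cut theorem, each block can choose a flow along the edges of $H$ that sends $|\partial P|$ out of each of its members $P\notin\cQ$, and at most $\delta|Q|$ into each $Q\in\cQ$. Add these flows. A safe $Q$ receives at most $\delta|Q|$, and any $Q$ receives at most $\Delta\delta|Q|$. Hence the expectation over $\cR$ satisfies \eqref{plan}. It is an average of finitely many local functions, so it is local.

\medskip\noindent{\bf Step 2.} Sweep through the cycles of $H$ of length at most $L$. If $\pi$ is positive on every edge of the current cycle, alternately add and subtract a constant along it, until the first value becomes zero. This preserves \eqref{plan}, and an edge with value zero is never changed. Afterwards the support $H'$ of $\pi$ has no cycle of length at most $L$.

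\medskip\noindent{\bf Step 3.} For every outcome of $\cR$, each block induces a forest in $H'$. Choose a root in each of its trees. For an edge $PQ$ of $H'$ let
$$\beta(P,Q)=\PP(Q\mbox{ is the parent of }P).$$
This is a local function, and $\sum_Q\beta(P,Q)\leq1$. A safe $Q$ is the parent of all but at most one of its $H'$-neighbours. So for distinct $H'$-neighbours $P,P'$ of $Q$,
$$\beta(P,Q)+\beta(P',Q)\geq 5/6>4/5.$$
Say that $P$ {\bf owns} its $H'$-neighbour $Q$ if $\beta(P,Q)\leq2/5$. By the two inequalities, each $Q$ has at most one owner, and each $P$ owns all but at most two of its $H'$-neighbours.

\medskip\noindent{\bf Step 4.} Call $P$ a {\bf hub} if it sends at least $|\partial P|/3$ in total to the sets it owns. Join each hub to all the sets it owns. Any other $P\in\cE\setminus\cQ$ sends more than $|\partial P|/3$ to a single $Q$; join it to one such $Q$. The new tiles are the unions of the components of the resulting graph.

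Each $Q$ is joined to at most one hub, and the other sets $P$ have degree one. So a path has at most five nodes, and the new tiles have diameter at most $5K+4R$. If $T$ is a new tile, then each $P\subset T$ sends at least $|\partial P|/3$ to the sets $Q\subset T$. By \eqref{plan},
$$|\partial T|\leq\sum_{Q\subset T}|\partial Q|+3\sum_{Q\subset T}\sum_P\pi(P,Q)\leq5\delta|T|.\qedhere$$
\end{proof}

\section{Distributed strong almost finiteness}
We now characterize the distributed strongly almost finite classes.

\begin{theorem}\label{char}
A class $\cG\subset\grd$ is distributed strongly almost finite if and only if it is F\o lner and has local Property A.
\end{theorem}

\subsection{Tiling on a single scale}
A {\bf fractional $(\eps,K)$-partition} of $G$ is a function $w\geq0$ on the $(\eps,K)$-sets such that, for every vertex $x$,
$$\sum_{T\ni x}w(T)=1\qquad\mbox{and}\qquad\sum_{T:\,x\in\partial T}w(T)\leq\eps.$$
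A strong $(\eps,K)$-partition $\cP$ gives a fractional one by $w(T)=\PP(T\in\cP)$. The hypotheses of the next theorem do not require the given partitions to be local.

\begin{theorem}\label{quant}
Let $\cG\subset\grd$ have local Property A, let $\eps>0$, and let $K\geq1$ be an integer.
\begin{enumerate}
\item If every $G\in\cG$ has a fractional $(\eps,K)$-partition, then $\cG$ has a local $(340d\eps,33K)$-partition.
\item If every $G\in\cG$ has a strong $(\eps,K)$-partition, then $\cG$ has a random local strong $(340d\eps,33K)$-partition.
\end{enumerate}
\end{theorem}
\noindent
Put $\theta=d\eps$. Let $e(A,C)$ be the number of edges between disjoint sets $A$ and $C$, and let $e(A)=e(A,V\setminus A)$. Every $(\eps,K)$-set $T$ has $e(T)\leq\theta|T|$. In the next two lemmas every $G\in\cG$ is assumed to have a fractional $(\eps,K)$-partition $w$. It is used only in the analysis.

\begin{lemma}\label{reservoir}
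Let $\cQ$ be a maximal family of disjoint nonempty sets $Q$ of diameter at most $K$ with $e(Q)\leq2\theta|Q|$. Then $V\preceq_{3K}4[\cQ]$.
\end{lemma}
\begin{proof}
Let $T$ be an $(\eps,K)$-set and $T'=T\setminus[\cQ]$. By maximality,
$$2\theta|T'|\leq e(T')\leq\theta|T|+e(T',[\cQ]).$$
That is, $\theta|T|\leq2\theta|T\cap[\cQ]|+e(T',[\cQ])$. Let $S$ be finite, and let $\cQ'$ consist of the members of $\cQ$ that meet $B_{K+1}(S)$. Multiply the last inequality by $w(T)$ and sum over the sets $T$ meeting $S$. Every vertex gets total weight at most $1$, with equality on $S$. So
$$\theta|S|\leq2\theta|[\cQ']|+\sum_{Q\in\cQ'}e(Q)\leq4\theta|[\cQ']|.$$
Finally, $[\cQ']\subset B_{3K}(S)$.
\end{proof}

\begin{lemma}\label{carve}
There is a local partition $\cP$ into sets of diameter at most $K$ such that $\partial\cP\preceq_{4K}16\theta V$.
\end{lemma}
\begin{proof}
We remove tiles from a set $U$, which is initially $U_0=V$. In stage $j\geq1$ we sweep through the sets $T$ of diameter at most $K$. If $T\cap U\neq\emptyset$ and
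$$e(T\cap U,U\setminus T)\leq2^j\theta|T\cap U|,$$
then $T\cap U$ becomes a tile and is removed from $U$. Let $U_j$ be what remains after stage $j$. It is empty once $2^j\theta\geq d$, so the construction is local.

Every $T$ of diameter at most $K$ satisfies
$$2^j\theta|T\cap U_j|\leq d|\partial T\cap U_{j-1}|.$$
Indeed, either $T\cap U_j=\emptyset$, or $T$ failed the test at a moment when $U_j\subset U\subset U_{j-1}$. Multiply by $w(T)$ and sum over the sets $T$ that meet a finite $S\subset U_j$. This gives $2^j\theta|S|\leq d\eps|U_{j-1}\cap B_K(S)|$, so $U_j\preceq_K2^{-j}U_{j-1}$. Applying this twice, we get
$$U_j\preceq_{2K}2^{1-2j}V$$
for $j\geq2$. The same holds for $j=1$ by one application, and trivially for $j=0$.

Let $Z_j$ be the set of endpoints of the edges that join a tile of stage $j$ to the rest of $U$ at the moment of its removal. Then $Z_j\preceq_{K+1}2^{j+1}\theta U_{j-1}$, and hence $Z_j\preceq_{4K}2^{4-j}\theta V$. Since $\partial\cP=\bigcup_{j\geq1}Z_j$, the lemma follows.
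\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\cQ_0$ be any local family of disjoint $(\eps,K)$-sets. By a sweep, extend it to a family $\cQ$ as in Lemma \ref{reservoir}. Take $\cP$ from Lemma \ref{carve}. Let $\cE$ consist of the members of $\cQ$ and the nonempty sets $P\setminus[\cQ]$, $P\in\cP$. Then $\partial\cE\subset\partial\cP\cup Z$, where $Z$ is the set of endpoints of edges leaving members of $\cQ$. We have
$$\partial\cP\preceq_{7K}64\theta[\cQ]\qquad\mbox{and}\qquad Z\preceq_{K+1}4\theta[\cQ].$$
Proposition \ref{absorb}, with $\delta=68\theta$ and $R=7K$, gives a local $(340\theta,33K)$-partition that cuts no member of $\cQ_0$. Taking $\cQ_0=\emptyset$ proves (1).

For (2), it is enough to find a random local $\cQ_0$ such that each vertex lies in $[\cQ_0]\setminus\partial\cQ_0$ with probability at least $1-2\eps$. Take a random local partition $\cR$ of bounded diameter that cuts each $K$-ball with probability at most $\eps/2$. Let $A$ be one of its tiles. From a strong $(\eps,K)$-partition of $G$, keep the tiles inside $A$. In this random packing of $A$, each $x$ with $B_K(x)\subset A$ is a non-boundary point of a tile with probability at least $1-\eps$.

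The number of packings of $A$ is bounded. So the same property, with $1-3\eps/2$ in place of $1-\eps$, holds for the uniform distribution on some list of $m$ packings of $A$ by $(\eps,K)$-sets, where $m$ does not depend on $A$ or $G$. This is a property of $B_K(A)$, so the lists can be chosen locally. Now pick one index uniformly from $\{1,\dots,m\}$, independently of $\cR$, and let $\cQ_0$ be the union of the packings with this index.
\end{proof}

\subsection{The characterization}
\begin{proof}[Proof of Theorem \ref{char}]
A distributed strongly almost finite class is clearly F\o lner, and it satisfies (3) of Proposition \ref{propA}.

For the converse we use the following theorem of Elek and Tim\'ar \cite[Proposition 4.1, Theorems 3 and 4]{ET1}. If a graph in $\grd$, not necessarily connected, is F\o lner and has Property A, then for every $\eps>0$ it has a strong $(\eps,K)$-partition for some $K$.

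For a given $\eps$, one $K$ works for all of $\cG$. Otherwise, choose for each $K$ a member of $\cG$ for which $K$ fails, and apply the theorem to the disjoint union of these graphs. Now Theorem \ref{quant}(2) applies.
\end{proof}

\noindent
Together with Proposition \ref{examples}, this gives the following.

\begin{corollary}
Classes of uniformly subexponential growth, and connected amenable vertex-transitive graphs, are distributed strongly almost finite.
\end{corollary}

\noindent
The next corollary is a quantitative form of the tiling theorems of \cite{DHZ} and \cite{GL} for finitely generated groups. It is optimal up to the factors $340d$ and $33$, since every tile is a F\o lner set.

\begin{corollary}\label{groups}
Let $\Gamma$ be an amenable group with a symmetric generating set of size $d$. Suppose that its Cayley graph contains an $(\eps,K)$-set $F$, where $K\geq1$. Then for every free continuous action of $\Gamma$ on a totally disconnected compact metric space, the orbit graphs have a $(340d\eps,33K)$-partition that is clopen: for each $\gamma$, the set of points $x$ whose tile contains $\gamma x$ is clopen.
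\end{corollary}
\begin{proof}
Give each of the translates $F\gamma$, $\gamma\in\Gamma$, weight $1/|F|$. This is a fractional $(\eps,K)$-partition of the Cayley graph, so Theorem \ref{quant}(1) provides an algorithm. By freeness and compactness there is a continuous labeling of the space that is $s$-separating on each orbit. Run the algorithm on this labeling.
\end{proof}

\section{Doubling and the optimal diameter}
A graph is {\bf $D$-doubling} if $|B_{2t}(x)|\leq D|B_t(x)|$ for all vertices $x$ and integers $t\geq1$. We determine the order of the best possible diameter in Elek's theorem.

\begin{theorem}\label{doubling}
Let $D\geq2$ and $0<\eps\leq1$. The class of $D$-doubling graphs in $\grd$ has a random local strong $(\eps,K)$-partition with
$$K\leq 5\cdot10^6\,\frac{\log_2D}{\eps}.$$
If $D\geq24$ and $\eps\leq1/7$, then some finite $D$-doubling tree of maximum degree three has no $(\eps,K)$-partition with $K<\log_2D/(84\eps)$.
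\end{theorem}
\noindent
For the upper bound, let $h$ be a positive multiple of $4$, and put
$$n=\lceil\log_2D\rceil,\qquad\rho=12h,\qquad r=16n\rho,\qquad\Lambda=D^4 .$$

\subsection{Carving balls}
Carving balls with truncated geometric radii goes back to Bartal \cite{B}. Partitions with property (1) below are well known for doubling metrics \cite{GKL}. We restrict the radii so that (2) also holds, for every outcome.

\begin{lemma}\label{balls}
The class of $D$-doubling graphs has a random local partition $\cP$ into sets of diameter at most $4r$ such that
\begin{enumerate}
\item for $1\leq k\leq r$, each $k$-ball is cut with probability at most $3k/\rho$;
\item always $\partial\cP\preceq_{4r}\rho^{-1}V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a local maximal set of vertices with pairwise distances greater than $r$. Then
\begin{equation}\label{net}
|Y\cap B_{3r}(x)|\leq\Lambda\quad\mbox{for all }x.
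\end{equation}
Indeed, the balls $B_{r/2}(y)$, $y\in Y\cap B_{3r}(x)$, are disjoint subsets of $B_{7r/2}(x)$, and $|B_{7r/2}(x)|\leq|B_{8r}(y)|\leq\Lambda|B_{r/2}(y)|$.

Again we remove tiles from a set $U$, initially $V$. For $y\in Y$ let $g_y(t)=|B_t(y)\cap U|$, with the current $U$. Use a $10r$-separating labeling. Let $m$ decrease from $(d+1)^r$ to $1$, and for each $m$ go through the labels. In one step we process all $y\in Y$ that have the current label and satisfy $g_y(r)=m$. Processing $y$ means removing a tile $B_t(y)\cap U$ with $r<t<2r$, chosen below. So each $y$ is processed at most once, and in the end $U=\emptyset$.

When $y$ is processed, all $y'\in Y$ have $g_{y'}(r)\leq m$. By \eqref{net}, $g_y(2r)\leq\Lambda g_y(r)$. Call $t\in\{r+1,r+3,\dots,2r-1\}$ {\bf good} if
$$g_y(t+1)\leq(1+1/\rho)\,g_y(t-1).$$
Since $(1+1/\rho)^{4n\rho}\geq\Lambda$, at least $N=4n\rho$ of these $8n\rho$ radii are good. Let $t_1<\dots<t_N$ be the first $N$ good ones. With $q=1-1/\rho$, choose $t=t_j$ with probability $q^{j-1}(1-q)/(1-q^N)$. We draw one index $j$ for each step, independently of the other steps. The probabilities are rational and the number of steps is bounded, so $\cP$ is random local. Since $q^N\leq e^{-4n}\leq1/\Lambda$, conditionally on the earlier steps we have
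\begin{equation}\label{memory}
\PP(t=t_j)=\frac1\rho\left(\PP(t\geq t_j)+\frac{q^N}{1-q^N}\right)\leq\frac1\rho\left(\PP(t\geq t_j)+\frac2\Lambda\right).
\end{equation}

Let $B=B_k(x)$. It is cut only if the first ball $B_t(y)$ that meets it fails to contain it. In this case $y\in B_{3r}(x)$ and $\tau_y\leq t<\tau_y+2k$, where $\tau_y=d_G(y,B)$. This interval contains at most $k$ of the radii $t_j$. Two points of $Y\cap B_{3r}(x)$ are never processed in the same step. Let $A_y$ be the event that $y$ is processed while $B\subset U$. By \eqref{memory},
$$\PP(B\mbox{ is cut})\leq\frac k\rho\sum_{y\in Y\cap B_{3r}(x)}\left(\PP(A_y\mbox{ and }t\geq\tau_y)+\frac2\Lambda\right)\leq\frac{3k}\rho,$$
because the events in the sum are disjoint. This proves (1).

Now let $x\in\partial\cP$, and let $B_t(y)$ be the first ball that meets $B_1(x)$. At that moment $x\in U\cap(B_{t+1}(y)\setminus B_{t-1}(y))$. As $t$ is good, this set has at most $|B_t(y)\cap U|/\rho$ points. This proves (2).
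\end{proof}

\noindent
Letting $h\to\infty$, we see from Proposition \ref{propA} that the class has local Property A.

\subsection{The upper bound}
By a sweep, choose a maximal family $\cF$ of nonempty sets $F$ of diameter at most $4r$, with pairwise distances greater than $2h$, such that $|B_{2h}(F)|\leq8|F|$.

\begin{lemma}\label{cores}
$V\preceq_{7r}16[\cF]$.
\end{lemma}
\begin{proof}
Put $W=B_{2h}([\cF])$. Then $W\preceq_{5r}8[\cF]$, so it suffices to prove $V\preceq_{2r}2W$.

Let $S$ be finite and nonempty. Take a maximal $S_0\subset S$ with pairwise distances greater than $2r$. Then $|B_{2r}(S)|\leq|B_{4r}(S_0)|\leq D^2|B_r(S)|$. Since $r/(2h)=96n$, some set $S'=B_t(S)$ with $r\leq t\leq2r$ satisfies $|B_{2h}(S')|\leq2|S'|$.

By Lemma \ref{balls}, a $2h$-ball is cut with probability at most $1/2$. So for some outcome $\cP$, the ball $B_{2h}(x)$ is uncut for at least half of the points $x\in S'\setminus W$. Group these points according to their tiles into nonempty sets $T_j$. The sets $B_{2h}(T_j)$ are disjoint. Each $T_j$ is more than $2h$ away from $[\cF]$, so $|B_{2h}(T_j)|>8|T_j|$ by maximality. Therefore
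$$\tfrac12|S'\setminus W|\leq\sum_j|T_j|\leq\tfrac18|B_{2h}(S')|\leq\tfrac14|S'|.$$
Hence $|S|\leq|S'|\leq2|W\cap S'|$.
\end{proof}

For $F\in\cF$ and $t\in\{1,3,\dots,h-1\}$, the shells $B_{t+1}(F)\setminus B_{t-1}(F)$ are disjoint subsets of $B_h(F)\setminus F$. So at least $h/4$ of them have at most $28|F|/h$ points. Pick $j\in\{1,\dots,h/4\}$ uniformly. For each $F$ take the $j$-th such radius $t$, and put $Q_F=B_t(F)$. Let $\cQ=\{Q_F\}$, and let $Z$ be the union of the chosen shells.

The sets $B_h(F)$ are disjoint and have diameter at most $5r$. An edge leaving $Q_F$ has both endpoints in the chosen shell. Hence
$$i(Q_F)\leq\frac{28}h,\qquad Z\preceq_{5r}\frac{28}h[\cQ],\qquad\PP(x\in Z)\leq\frac4h .$$
Let $\cE$ consist of the members of $\cQ$ and the nonempty sets $P\setminus[\cQ]$, where $P$ is a tile of the partition $\cP$ of Lemma \ref{balls}. Then $\partial\cE\subset\partial\cP\cup Z$. By the two lemmas $\partial\cP\preceq_{11r}(16/\rho)[\cQ]$, so
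$$\partial\cE\preceq_{11r}\frac{30}h[\cQ]\qquad\mbox{and}\qquad\PP(x\in\partial\cE)\leq\frac5h .$$
Apply Proposition \ref{absorb} to each outcome. Merging tiles creates no new boundary points, so we obtain a random local strong $(150/h,69r)$-partition. Choose $h$ with $150/\eps\leq h\leq154/\eps$. Then $69r=13248nh\leq5\cdot10^6\eps^{-1}\log_2D$. This proves the first part of Theorem \ref{doubling}.

\subsection{The lower bound}
Let $m=\lfloor\log_2(D/12)\rfloor\geq\frac16\log_2D$ and $l=\lfloor1/(7\eps)\rfloor\geq1/(14\eps)$. Take the $m$-ball of the $3$-regular tree, and replace each edge by a path of length $l$. There are fewer than $3\cdot2^m$ such paths. A $2t$-ball meets each of them in at most $\min(4t,l)+1$ vertices, while a $t$-ball has at least $\min(t,l)+1$ vertices. So the tree is $D$-doubling.

Suppose that $K<ml$. Then the tile $T$ of the centre contains no leaf. If a component $C$ of $T$ has $k$ vertices of degree three in the tree, then $e(C)=k+2$ and
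$$|C|\leq(2k+1)l\leq 2l\,e(C)\leq6l|\partial C|.$$
Thus $i(T)\geq1/(6l)>\eps$. This completes the proof of Theorem \ref{doubling}. \qed

\section{Almost finite classes that are not distributed almost finite}
In this section we disprove Conjecture 1.1 of \cite{E}.

\begin{theorem}\label{counter}
There is a class of finite trees of maximum degree three that is strongly almost finite, with connected tiles, and is not distributed almost finite.
\end{theorem}
\noindent
Since the tiles are subtrees, it does not matter whether their diameters are measured in the tree or in the tile. Attaching long paths to a nonamenable graph is a device from \cite[Proposition 4.2]{ET1}, where it gives a F\o lner graph that is not almost finite.

\subsection{Trees with tails}
Let $X$ be a tree with all degrees between $3$ and $7$, and fix a vertex $o$. Call $S\subset V(X)$ {\bf $t$-dense} if $B_t(S)=V(X)$. Put $L_0=0$. Since $X$ grows exponentially, we can choose even integers $L_n>2L_{n-1}$ such that every ball of radius $L_n/2$ contains more than
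$$M_n=L_n^2$$
points of every $2L_{n-1}$-dense set. We also put $M_0=0$.

A function $\ell:V(X)\to\{0,1,\dots,\infty\}$ is {\bf admissible} if $\{v:\ell(v)\geq M_n\}$ is $2L_n$-dense for every $n$. The tree $X_\ell$ is obtained from its {\bf core} $X$ by attaching to each $v$ a path with $\ell(v)$ new vertices, the {\bf tail} of $v$. The finite tree $X_{\ell,N}$ has core $B_N(o)$. In it, the tail of $v$ has $\min(\ell(v),N)$ vertices if $d_X(o,v)<N$, and $N$ vertices if $d_X(o,v)=N$. Let $\cT(X)$ be the class of all $X_\ell$, and $\cT_{\rm fin}(X)$ the class of all $X_{\ell,N}$, with $\ell$ admissible.

\begin{lemma}\label{treetiles}
The classes $\cT(X)$ and $\cT_{\rm fin}(X)$ are strongly almost finite, with connected tiles.
\end{lemma}
\begin{proof}
Let $0<\eps<1$. Fix an integer $k>2/\eps$, and then $n$ such that $M=M_n$ satisfies $2(4L_n+1)7^k\leq\eps M$. A tree $X_{\ell,N}$ with $N<M$ is taken as a single tile.

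In all other cases, root the core at $o$, and call a core vertex {\bf rich} if its tail has at least $M$ vertices. From every core vertex $v$, a descending path of length at most $4L_n$ leads to a rich vertex. In $X_\ell$, take a descendant $u$ of $v$ at distance $2L_n$; the core ball $B_{2L_n}(u)$ lies in the subtree of $v$ and contains a rich vertex. In $X_{\ell,N}$, follow the same path, stopping if it reaches level $N$.

For each $0\leq i<k$ we build a partition. Delete the core edges between levels $j$ and $j+1$ for all $j\equiv i\pmod k$. The core falls into pieces with at most $7^k$ vertices. Repeatedly take a highest unused piece, and merge it with the pieces met by a path as above that starts at its top vertex. All pieces below an unused piece are unused, so this partitions the core into subtrees. Each of them has at most $(4L_n+1)7^k$ vertices, including a rich one.

Next, cut each tail after its $(jM+i)$-th vertex, for every $j\geq1$ for which at least $M$ vertices remain beyond the cut. The initial segment joins the tile of its core vertex, and the other segments become tiles.

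All tiles are connected and of bounded size. They have at least $M$ vertices and at most $2(4L_n+1)7^k$ boundary vertices. Since $k\leq M$, each vertex is on a boundary for at most two values of $i$.
\end{proof}

\subsection{From tilings to compressions}
A {\bf compression} of $X$ is a map $f:V(X)\to V(X)$ that moves points a bounded distance and has $|f^{-1}(v)|\geq2$ for every $v$.

\begin{lemma}\label{compress}
If $\cT(X)$ or $\cT_{\rm fin}(X)$ is distributed almost finite, then $X$ has a local compression.
\end{lemma}
\begin{proof}
Every ball of $X_\ell$ occurs in some $X_{\ell,N}$. So, by transfer, in either case $\cT(X)$ has a local $(1/6,K)$-partition. Let its algorithm use $s$-separating labelings. Choose $m\geq1$ with $M_m\geq K$.

We now work locally on $X$. Put $S_0=V(X)$. For $1\leq n\leq m$, let $S_n$ be a maximal subset of $S_{n-1}$ with pairwise distances greater than $L_n$. By induction, $S_n$ is $2L_n$-dense. For $v\in S_n$ choose an ordered set
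$$A_n(v)\subset(S_{n-1}\setminus S_n)\cap B_{L_n/2}(v)\quad\mbox{with}\quad|A_n(v)|=M_n .$$
All these sets are pairwise disjoint. Let $n(v)$ be the largest $n\leq m$ with $v\in S_n$. Put $\ell(v)=M_{n(v)}$ if $n(v)<m$, and $\ell(v)=\infty$ if $n(v)=m$. Then $\ell$ is admissible.

Label the $j$-th vertex of the tail of $v$ by $(\phi(v),\,j\bmod(s+1))$, where $j=0$ stands for $v$ itself. This is an $s$-separating labeling of $X_\ell$. So the vertices of $X$ can simulate the partitioning algorithm on $X_\ell$.

Let $T$ be a tile for which $C=T\cap V(X)$ is nonempty. A finite forest has at least as many leaves as vertices of degree at least three. Applied to the forest induced on $C$, this gives $|C|\leq2|\partial T|\leq|T|/3$. Hence each $u\in C$ can be given two tail vertices of $T$, with no vertex used twice. These are among the first $K$ vertices of their tails.

If $u$ is given the $j$-th vertex of the tail of $v$, then $1\leq j\leq M_{n(v)}$, and we let $f$ map the $j$-th element of $A_{n(v)}(v)$ to $u$. Let $f$ fix all other vertices. This is a local compression.
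\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $X$ be the $3$-regular tree. By transfer, a local compression of $X$ would also work on a finite $3$-regular graph of large girth. But a map of a finite nonempty set to itself cannot have all its fibres of size at least two. By Lemmas \ref{treetiles} and \ref{compress}, $\cT_{\rm fin}(X)$ has the required properties, except that it has vertices of degree four.

Split each vertex of degree four into two adjacent copies of degree three, and let $\cT'$ be the class of all trees obtained in this way. Putting both copies into the original tile shows that $\cT'$ is strongly almost finite, with connected tiles.

Suppose that $\cT'$ has a local $(\eps,K)$-partition with $\eps\leq1/2$. On $\cT_{\rm fin}(X)$, choose locally a splitting and a first copy of each vertex, and simulate the algorithm. Replace each tile $T'$ by the set $T$ of vertices whose first copy lies in $T'$. Then $|T|\geq|T'\setminus\partial T'|/2\geq|T'|/4$. The first copy of a point of $\partial T$ is within distance two of $\partial T'$, so $|\partial T|\leq10|\partial T'|$. We get a local $(40\eps,K)$-partition of $\cT_{\rm fin}(X)$. Therefore $\cT'$ is not distributed almost finite.
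\end{proof}

\subsection{Robust almost finiteness}
Call $\cG$ {\bf robustly almost finite} if for every $\eps>0$ there are $r$ and $K$ such that every graph whose $r$-balls all occur in $\cG$ has an $(\eps,K)$-partition. By transfer, this is necessary for distributed almost finiteness. It rules out the comparison with finite graphs used above, but it is still not sufficient.

\begin{theorem}\label{robust}
There is a class of trees of maximum degree eight that is strongly almost finite and robustly almost finite, but not distributed almost finite.
\end{theorem}
\noindent
From now on $X$ is the following tree. Its vertices have types $k\in\{0,1,2\}$. A vertex of type $k$ has two neighbours of the previous type and $3+k$ neighbours of the next type, cyclically, and no others. By Lemmas \ref{treetiles} and \ref{compress}, the theorem follows from the next two propositions.

\begin{proposition}
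The class $\cT(X)$ is robustly almost finite.
\end{proposition}
\begin{proof}
Choose $n$ with $M=M_n\geq3/\eps$. Let $G$ be a graph whose balls of radius $2L_n+M+4$ occur in $\cT(X)$. Call the vertices of degree at least five core vertices. All other vertices have degree at most two. The type of a core vertex can be read off from its number of core neighbours, and the types obey the same rule as in $X$. Counting the edges that lead to the next type, we see that for a finite set $S$ of core vertices, $B_j(S)$ contains at least $(3/2)^j|S|$ core vertices.

Consider the components of the complement of the core. A component with fewer than $M$ vertices is a path hanging from a single core vertex; call it a short tail. Cut the other components into segments with between $M$ and $2M$ vertices. Every core vertex is within distance $2L_n+1$ of a segment, and each segment is that close to boundedly many core vertices. So there is a bounded $R$ such that every finite set $S$ of core vertices has at least $|S|$ segments within distance $R$.

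By Hall's theorem, each core vertex gets its own segment within distance $R$. The core vertex, its segment and its short tail, if it has one, form a tile. The unused segments are tiles as well. Every tile has at least $M$ vertices and at most three boundary vertices.
\end{proof}

\noindent
The last proof uses the games of Marks \cite{M}, played on a graph of identifiers as in \cite{BCG}. The tree $X$ is modeled on the $(m,n)$-paradoxical systems of Ara and Exel \cite{AE}, whose type semigroups show the same phenomenon.

\begin{proposition}
The tree $X$ has no local compression.
\end{proposition}
\begin{proof}
Suppose that a compression $f$, moving points a distance at most $R$, is computed from $s$-separating labelings, where $s\geq2$. We may enlarge the label set without changing $R$ or $s$.

\medskip\noindent{\bf Ports.} Take pairwise disjoint sets $I_k$ and $O_k$ with $|I_k|=2$ and $|O_k|=3+k$, for $k=0,1,2$. Indices are read modulo $3$. Put $\Pi_k=I_k\cup O_k$. At a vertex of type $k$, we number the edges to the previous type by the {\bf ports} in $I_k$, and the edges to the next type by the ports in $O_k$. Each edge then carries a {\bf link}, that is, a pair in $\bigcup_k(O_k\times I_{k+1})$.

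\medskip\noindent{\bf Tokens.} From each vertex $x$ send a token along the geodesic to $f(x)$. Until it arrives, it steps from a vertex onto an edge at odd times, and from the edge onto the next vertex at even times. For $0\leq t\leq2R$, let $F_t(v,p)$ be the number of steps from $v$ onto the edge at port $p$ up to time $t$, minus the number of steps from that edge onto $v$. These are integers of absolute value at most $8^R$. Counting the tokens on vertices and on edges, we get:
\begin{enumerate}
\item[(a)] $F_0=0$, $F_t\geq F_{t-1}$ for odd $t$, and $F_t\leq F_{t-1}$ for even $t>0$;
\item[(b)] $\sum_pF_t(v,p)\leq1$, and $\sum_pF_{2R}(v,p)\leq-1$;
\item[(c)] $F_t(v,p)+F_t(v',p')\geq0$ if the edge $vv'$ carries the link $(p,p')$.
\end{enumerate}
We will show that the same inequalities have an integer solution that depends only on the ports, and that this is impossible.

\medskip\noindent{\bf Identifiers.} Let $J_0$ be a directed Cayley graph, of girth greater than $s$, of a finite quotient of the free group on the set of links. Each of its vertices has an incoming and an outgoing edge labeled by each link. By a theorem of Erd\H os and Hajnal \cite{EH}, there is a finite $|V(J_0)|$-uniform hypergraph of girth greater than $s$ and chromatic number greater than
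$$\chi=(2\cdot8^R+1)^{18(2R+1)}.$$
Discard its isolated vertices, place a copy of $J_0$ on each hyperedge, and let $J$ be the union of these copies. A cycle of $J$ either lies in one copy, or yields a cycle of the hypergraph that is no longer. So $J$ has girth greater than $s$.

A {\bf marking} of $X$ is a port numbering together with a map $V(X)\to V(J)$ that takes each edge, directed towards the next type, to an edge of $J$ labeled by its link. Different edges at a vertex have different ports, so they go to different edges of $J$. By the girth condition, the map is an $s$-separating labeling. Hence there is $N\geq1$ such that $F_t(v,p)$ is determined by the marked $N$-ball around $v$. A marking of a finite subtree can always be extended outwards.

\medskip\noindent{\bf Games.} Fix $t$, $a\in V(J)$ and $p\in\Pi_k$. Two players, Max and Min, build a marked $N$-ball around a vertex $v$ of type $k$ with identifier $a$. In round $j=1,\dots,N$, first Max attaches the vertices at distance $j$ from $v$ in the branch behind port $p$. Then Min does the same in all the other branches. To attach a vertex at a free port, a player chooses its identifier and its port on the new edge, in accordance with $J$. The payoff to Max is $F_t(v,p)$.

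This is a finite game of perfect information. So it has an integer value $\bar F_t(a,p)$, and both players have optimal pure strategies. The value is monotone in the payoff, so $\bar F$ satisfies (a).

To check (b), let the optimal strategies of Max for all $p\in\Pi_k$ play simultaneously, each in its own branch. This is possible because a move of Max in round $j$ depends only on earlier rounds. The resulting ball has $F_t(v,p)\geq\bar F_t(a,p)$ for all $p$. So $\sum_{p\in\Pi_k}\bar F_t(a,p)$ satisfies the bounds in (b).

To check (c), let $aa'$ be an edge of $J$ labeled by $(p,p')$. In the game for $(a,p)$ let Max open with identifier $a'$ and port $p'$. In the game for $(a',p')$ let him open with identifier $a$ and port $p$. Let Min play optimally in both games, and copy her $j$-th move in each game as the $(j+1)$-st move of Max in the other. This builds a marked tree around an edge $vv'$, and
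$$\bar F_t(a,p)+\bar F_t(a',p')\geq F_t(v,p)+F_t(v',p')\geq0 .$$

\medskip\noindent{\bf The contradiction.} Colour each $a\in V(J)$ by the array $(\bar F_t(a,p))_{t,p}$. There are $18$ ports, so at most $\chi$ colours are used, and some copy of $J_0$ is monochromatic. This copy contains an edge for each link. So its colour $(c_t(p))_{t,p}$ satisfies (a), satisfies (b) on each $\Pi_k$, and satisfies (c) for every link.

We show by induction that $c_t\geq0$. For $t=0$ and for odd $t$ this follows from (a). Let $t>0$ be even, and let $p$ be a port. At least two ports form a link with $p$, and they all lie in one set $\Pi_k$. On $\Pi_k$ the integers $c_{t-1}$ are nonnegative and have sum at most $1$. So $c_{t-1}(p')=0$ for some $p'$ linked with $p$. By (c) and (a),
$$c_t(p)\geq-c_t(p')\geq-c_{t-1}(p')=0.$$
In particular $c_{2R}\geq0$, which contradicts the second inequality in (b).
\end{proof}

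\end{document}
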